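\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\bd}{\partial}
\newcommand{\PP}{\mathcal P}
\newcommand{\EE}{\mathcal E}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Fix}{Fix}

\title{End Sums of Arbitrary Open 3-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Two open 3-manifolds can be joined along a plane much as two closed ones are joined along a 2-sphere. Let $M_1$ and $M_2$ be connected, oriented, and open, and in each $M_i$ choose a ray which eventually leaves every compact set. A regular neighborhood of the ray is a halfspace. Deleting its interior leaves a 3-manifold $V_i$ bounded by a plane, and identifying the two planes so that the orientations of the $V_i$ fit together produces an \textbf{end sum} of $M_1$ and $M_2$. The common image of the planes is the \textbf{summing plane}. With more rays one can sum a countable family of manifolds along a graph, obtaining one summing plane for each edge.

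The operation goes back to Gompf's work on exotic $\R^4$'s \cite{G}; a general account is given in \cite{CKS}. Outside dimension three its dependence on the rays is limited. For open surfaces only the ends determined by the rays matter \cite{AC}. In dimensions above three end-proper homotopic rays give the same sum, and Calcut and Gompf \cite{CG} proved uniqueness at Mittag-Leffler ends. Rays which are not homotopic can give different sums \cite{CH}. Calcut, Guilbault, and Haggerty \cite{CGH} constructed particular pairs of 4-manifolds whose sums realize uncountably many proper homotopy types.

In dimension three rays can be knotted. The basic result here is Theorem 5.1 of Myers \cite{M3}, which builds on \cite{M2}. It has four hypotheses: the summands are irreducible, each has finitely many ends, every end is determined by one of the rays, and the graph is a locally finite tree. It concludes that the rays can be changed by an end-proper homotopy so that (a) the sum is ``strong,'' which implies that every non-trivial proper plane is isotopic to a summing plane, (b) the sum is sensitive to the orientations of the summands and has no homeomorphism which reverses orientation or permutes the summands or summing planes, and (c) uncountably many non-homeomorphic sums arise in this way.

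This paper determines what happens when all four hypotheses are dropped. Conclusions (b) and (c) survive, and they hold for proper homotopy equivalences as well as for homeomorphisms. Given any countable family of connected, oriented, open 3-manifolds, any connected graph, and any system of rays, one can homotop the rays in $2^{\aleph_0}$ ways so that no two of the resulting sums are proper homotopy equivalent (Theorem \ref{main}(a)). No proper homotopy equivalence from one of these sums to itself reverses orientation or moves a summing plane or a summand to another, and reversing the orientations of some but not all of the summands always changes the proper homotopy type (Theorem \ref{main}(b)--(d)). Thus the behavior found in \cite{CGH} for special pairs of 4-manifolds occurs for every pair of oriented open 3-manifolds, and within every homotopy class of rays (Corollary \ref{pairs}).

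Conclusion (a) can fail, and we find exactly when it holds. The rays can be homotoped to give a strong sum if and only if the summands are irreducible and every non-trivial proper plane in a summand converges to an end which is determined by a ray (Theorem \ref{strong}). When this is so, the sums described above are all strong. This contains Myers' theorem, and it also applies to summands with uncountably many ends, such as the complement of Antoine's necklace. On the other hand there is an irreducible open subset of $S^3$ which is not a summand of any strong end sum (Theorem \ref{example}).

Our construction uses two devices from \cite{M2,M3}: the rays are confined to handlebodies with excellent exteriors, and chiral knot spaces are inserted along disks which the rays pierce twice. The sums must be distinguished in a different way, since the summing planes need not be unique up to isotopy and the summands may already contain every knot space near every end. We attach a set of primes to a loop which runs out to infinity. A prime $p$ is recorded when a product of two conjugates of the loop or its inverse commutes with the $p$th power of some element but not with the element itself. A lemma of Serre on groups acting on trees shows that the loop of a summing plane records only the torus knots inserted along its own two rays. Orientations are detected by the classical linking form obstruction for lens spaces.

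\section{Preliminaries}

In this section we fix terminology and collect the results of \cite{M1,M2} which will be needed. We work in the PL category, and all 3-manifolds are orientable. See \cite{H} for standard 3-manifold topology.

A map is \textbf{end-proper} if every compact set has compact preimage. A surface $P$ in a 3-manifold $X$ is \textbf{proper} if its inclusion is end-proper and $P\cap\bd X=\bd P$. In a \textbf{proper homotopy equivalence} both maps and both homotopies are end-proper. A proper plane is \textbf{trivial} if it bounds an end-proper halfspace $\R^2\times[0,\infty)$. Two planes are \textbf{parallel} if they cobound an end-proper $\R^2\times[0,1]$, and a plane parallel to a component of $\bd X$ is \textbf{$\bd$-parallel}. A \textbf{partial plane} is a simply connected surface which is non-compact and has non-empty boundary.

Throughout, $\Gamma$ is a countable connected graph with at least one edge. Loops, multiple edges, and vertices of infinite degree are allowed. Its edges are numbered $j=1,2,\dots$, and for a half-edge $r$ we let $|r|$ be the number of its edge. To each vertex $i$ is assigned a connected, oriented, open 3-manifold $M_i$, and $U$ is the disjoint union of the $M_i$. A \textbf{ray system} $\gamma$ consists of disjoint rays $\gamma_r$ with end-proper union, where $\gamma_r\subseteq M_i$ if $r$ is incident with $i$. An end of $U$ is \textbf{$m$-occupied} if it is determined by some $\gamma_r$ with $|r|\le m$. It is \textbf{occupied} if this holds for some $m$, and \textbf{free} otherwise.

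Choose disjoint regular neighborhoods $H_r$ of the rays, with end-proper union. Let $V=U-\bigcup\inte H_r$ and $V_i=V\cap M_i$. For each edge $j$ identify the two planes $\bd H_r$ with $|r|=j$ by an orientation reversing homeomorphism. The result is the end sum $M$, which does not depend on the choices of neighborhoods and gluing maps. We denote the $j$th summing plane by $E_j$ and put $\EE=\bigcup E_j$.

An \textbf{end loop} in $X$ is an end-proper map $f:S^1\times[0,\infty)\to X$. It converges to an end of $X$. For compact $K$ let $f_K$ be the free homotopy class in $X-K$ of $f|S^1\times\{t\}$ for large $t$. End loops $f$ and $f'$ are \textbf{equivalent} if $f_K=f'_K$ for all $K$, and $f$ is \textbf{trivial} if every $f_K$ is trivial. A proper plane minus an open disk gives an end loop, well defined up to equivalence and reversal. We let $\mu_j$ be the end loop of $E_j$ and $\mu_j^k$ its $k$th power.

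\begin{proposition}\label{remove}
Let $X$ be a connected, irreducible, non-compact 3-manifold other than $\R^3$. Let $\PP$ and $\mathcal Q$ be proper surfaces in general position, with no sphere components. Suppose that each component of $\PP\cap\mathcal Q$ is a circle bounding a disk on both surfaces, and that neither surface contains an infinite increasing sequence of these disks. Then an ambient isotopy fixed on $\bd X$ moves $\PP$ off $\mathcal Q$.
\end{proposition}

\begin{proof}
This is a special case of Proposition 2.1 of \cite{M2}.
\end{proof}

\begin{lemma}\label{trivial}
A proper plane $P$ in a connected, irreducible 3-manifold $X$ is trivial if and only if its end loop is trivial.
\end{lemma}

\begin{proof}
Necessity is clear. Suppose the end loop is trivial. Given a compact set $K$, choose a disk $D\subseteq P$ containing $P\cap K$. Then $P-D$ is not $\pi_1$-injective in $X-(K\cup D)$, so it has a compressing disk there. Inductively we obtain disks $D_n$ exhausting $P$ and disks $D_n'$ with end-proper union such that $D_n'\cap P=\bd D_n'=\bd D_n$. By Lemma 1.1(1) of \cite{M2} the existence of such disks implies that $P$ is trivial.
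\end{proof}

\begin{lemma}\label{shrink}
Suppose we are given a compact subset of each $H_r$ and a neighborhood of $\bigcup H_r$. Then there are halfspaces $H_r^-\subseteq H_r$ which miss the compact sets, with $\bd H_r^-$ parallel to $\bd H_r$, and a homeomorphism of $U$ supported in the neighborhood which takes each $H_r^-$ onto $H_r$.
\end{lemma}

\begin{proof}
Enlarge each $H_r=\R^2\times[0,\infty)$ slightly to $\R^2\times[-1,\infty)$. Let $H_r^-=\R^2\times[t,\infty)$ for large $t$, and reparametrize the last coordinate.
\end{proof}

A compact, connected 3-manifold with non-empty boundary is \textbf{excellent} if it is irreducible and $\bd$-irreducible, is not a ball, and all its proper incompressible annuli and tori are $\bd$-parallel. A proper 1-manifold is excellent if its exterior is.

\begin{proposition}\label{excellent}
Let $\kappa$ be a non-empty proper 1-manifold in a compact, connected 3-manifold, meeting each boundary sphere in at least two points. Then $\kappa$ is homotopic rel $\bd\kappa$ to an excellent 1-manifold.
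\end{proposition}

\begin{proof}
This is the orientable case of Theorem 1.1 of \cite{M1}.
\end{proof}

\begin{lemma}\label{glue}
Let the connected 3-manifold $X$ be obtained from a compact 3-manifold $X'$ with excellent components by identifying disjoint compact surfaces $F',F''\subseteq\bd X'$. If each component of $F'$ has negative Euler characteristic and no component of $\bd X'-\inte(F'\cup F'')$ is a disk, then $X$ is excellent.
\end{lemma}

\begin{proof}
The hypotheses make $F'\cup F''$ and its complement in $\bd X'$ incompressible, so Lemma 2.1 of \cite{M1} (restated as Lemma 5.6 of \cite{M3}) applies.
\end{proof}

By a \textbf{lift} of a subset of $X$ we mean a component of its preimage in the universal cover. If $X$ is split along a proper, two-sided surface with $\pi_1$-injective components, then $\pi_1X$ acts without inversions on the \textbf{tree of the splitting}, whose vertices and edges are the lifts of the pieces and of the surface \cite{SW}.

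A surface $S\subseteq\bd X$ is \textbf{malnormal} if its components are $\pi_1$-injective and no non-trivial element of $\pi_1X$ preserves two lifts of $S$. The second condition says that if a singular annulus has essential core and boundary in $S$, then its spanning arc is homotopic into $S$ rel endpoints. So malnormality passes to increasing unions of pairs. A group is \textbf{commutative transitive} if its non-trivial elements have abelian centralizers. This property passes to direct limits.

\begin{lemma}\label{mal}
\textup{(1)} If $X$ is excellent, then $\bd X$ is malnormal and $\pi_1X$ is commutative transitive.

\textup{(2)} Suppose $\bd X$ is malnormal and is the union of compact surfaces $F$ and $S$ which meet in their common boundary. Suppose each component of $F$ has negative Euler characteristic and no component of $S$ is a disk. Then $S$ is malnormal. If $g\ne1$ preserves two lifts of $F$, then they are joined by a $g$-invariant lift of an annulus component of $S$.
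\end{lemma}

\begin{proof}
(1) By Thurston's theorem \cite{Mo}, $X$ minus its boundary tori has a finite volume hyperbolic structure with compact geodesic boundary. Both statements are standard properties of such a structure.

(2) Two lifts preserved by $g\neq1$ lie in one lift of $\bd X$. This is a plane, divided by lines into lifts of $F$ and of $S$ in the pattern of a tree. So $g$ preserves all the lines and regions between the given two. A region with two $g$-invariant boundary lines must cover an annulus, and so is not a lift of $F$. Both assertions follow.
\end{proof}

Finally, for an odd prime $p$ let $Q(p)$ be the exterior of the $(2,p)$ torus knot. We recall some facts about it; see \cite{BZ}. Its group is $\langle a,b\mid a^2=b^p\rangle$, and is generated by $b$ and the meridian $ab^{-(p-1)/2}$. The quotient by the center is $\Z_2*\Z_p$, so non-central elements have abelian centralizers. Consequently:
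\begin{itemize}
\item[$(*)$] If $q$ is prime and some element commutes with $c^q$ but not with $c$, then $c$ has order $q$ in $\Z_2*\Z_p$. In particular $q$ is $2$ or $p$.
\end{itemize}

The torsion subgroup of $H_1$ of any oriented 3-manifold carries a linking form $\lambda$ with values in $\mathbf Q/\Z$, which is preserved by orientation preserving embeddings. The connected double cover $\widehat Q(p)$ of $Q(p)$ is the exterior of a null-homologous knot in $L(p,1)$. So the torsion subgroup of $H_1(\widehat Q(p))$ is $\Z_p$, and we orient $Q(p)$ so that it has a generator $u$ with $\lambda(u,u)=1/p$.

\section{Marked End Sums}

In this section we start with an arbitrary ray system $\gamma$ and construct the ray systems to be studied. The first step arranges each occupied end as a chain of compact blocks, to which the rest of the manifold is attached along $\pi_1$-injective surfaces.

\begin{lemma}\label{exhaust}
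After deleting an initial segment of each ray, one can find compact 3-manifolds $K_n\subseteq\inte K_{n+1}$ with $K_0=\emptyset$ and union $U$ which have the following properties.
\begin{enumerate}
\item Each $K_n\cap M_i$ is connected or empty, and each component of $\bd K_n$ has genus at least $2n+2$.
\item $\gamma_r$ meets $K_{|r|}$ in its initial point only, and crosses $\bd K_n$ exactly once for each $n>|r|$.
\item Distinct $n$-occupied ends $e$ lie in distinct components $N_n(e)$ of $U-\inte K_n$.
\item For each such $e$, $N_n(e)$ consists of a compact, connected manifold $Y_n(e)\subseteq K_{n+1}$ containing $\bd N_n(e)$, with disjoint manifolds $N_{n+1}(e)$ and $Z_n(e)$ attached to it along their boundaries. The manifold $Z_n(e)$, which may be empty or disconnected, misses the rays with $|r|\le n$. The components of $\bd Z_n(e)$ lie in $\inte K_{n+1}$ and are $\pi_1$-injective in $Z_n(e)$.
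\end{enumerate}
\end{lemma}

\begin{proof}
Given $K_n$, choose a compact 3-manifold $K$ whose interior contains $K_n$, the $n$th term of a fixed exhausting sequence for $U$, and the initial points of the rays with $|r|=n+1$. Take $K$ large enough to separate the finitely many $(n+1)$-occupied ends, and so that its intersection with each $M_i$ and each $N_n(e)$ is connected or empty. Make $\bd K$ transverse to the rays with $|r|\le n$, and attach 1-handles to $K$ along the compact arcs in which these rays meet $U-\inte K$. Attach trivial 1-handles to make the genera large.

For an $n$-occupied end $e$ let $N_{n+1}(e)$ be the component of $U-\inte K$ containing $e$, let $Z$ be the union of the other components which lie in $N_n(e)$, and let $Y=K\cap N_n(e)$. Then $Z$ misses the rays with $|r|\le n$. As long as $\bd Z$ has a compressing disk in $Z$, transfer the corresponding 2-handle from $Z$ to $Y$. This process terminates and yields $Y_n(e)$ and $Z_n(e)$. Let $K_{n+1}$ be the union of $K$, the $Y_n(e)$, collars on the $\bd Z_n(e)$ in the $Z_n(e)$, and enough trivial 1-handles in the $Z_n(e)$ to restore (1). Finally cut each ray with $|r|=n+1$ at its last point in $K_{n+1}$.
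\end{proof}

There are at most $2n$ half-edges with $|r|\le n$. We can therefore choose disjoint once-punctured tori $S_{r,n}\subseteq\bd K_n$ with $\gamma_r\cap\bd K_n\subseteq\inte S_{r,n}$. Let $\widehat Y_n(e)$ be the result of capping off the boundary spheres of $Y_n(e)$ with balls. Whenever an end $e$ has been specified, $r$ will range over half-edges whose rays determine $e$.

\begin{lemma}\label{handle}
Let $e$ be $n$-occupied. There are disjoint genus five handlebodies $T_{r,n}\subseteq Y_n(e)$, $|r|\le n$, such that $\gamma_r\cap Y_n(e)$ is a proper arc in $T_{r,n}$, $T_{r,n}\cap\bd Y_n(e)=S_{r,n}\cup S_{r,n+1}$, and the closure $L_{m,n}(e)$ of $\widehat Y_n(e)-\bigcup_{|r|\le m}T_{r,n}$ is excellent for every $m\le n$ such that $e$ is $m$-occupied.
\end{lemma}

\begin{proof}
Let $T^0_r$ consist of collars on $S_{r,n}$ and $S_{r,n+1}$ joined by a tube along $\gamma_r$. Treat the half-edges one at a time, in order of non-decreasing $|r|$. At step $r$ remove from $\widehat Y_n(e)$ both $T^0_r$ and the handlebodies already constructed. What remains is connected and has no boundary spheres. By Proposition \ref{excellent} it contains an excellent arc with both endpoints on $\bd T^0_r$. Isotop this arc off the capping balls and the later $T^0_{r'}$, and add a thin neighborhood of it to $T_r^0$ to obtain $T_{r,n}$.
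\end{proof}

Let $T_r$ be the union of the $T_{r,n}$, $n\ge|r|$, and a thin collar on $S_{r,|r|}$ in $K_{|r|}$. The $T_r$ are disjoint and miss all the surfaces $\bd Z_n(e)$, and $T_r$ misses $K_{|r|-1}$. The $K_n$ and $T_r$ are now fixed for the rest of the paper.

The next lemma is a variant of Lemma 5.7 of \cite{M3}.

\begin{lemma}\label{pattern}
Let $p$ be an odd prime. The arc $\gamma_r\cap T_{r,n}$ is homotopic in $T_{r,n}$, rel endpoints, to a proper arc whose exterior is the union along a torus of an excellent manifold $R_{r,n}$ and an oriented copy $Q_{r,n}\subseteq\inte T_{r,n}$ of $Q(p)$. A meridian of $Q_{r,n}$ and two meridians of the arc bound a disk with two holes in $R_{r,n}\cap\inte T_{r,n}$.
\end{lemma}

\begin{proof}
Write $T=T_{r,n}$. Let $J$ be a small unknotted solid torus in $\inte T$, and let $D$ be a disk in $\inte T-\inte J$ bounded by a longitude of $J$. Homotop the arc so that it misses $J$ and crosses $D$ twice. Splitting $T-\inte J$ along $D$ gives a manifold with one boundary sphere, and the arc splits into three arcs having four endpoints on this sphere. Make them excellent by Proposition \ref{excellent}, and reglue. By Lemma \ref{glue} the resulting arc has excellent exterior $R_{r,n}$ in $T-\inte J$.

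Now replace $J$ by $Q(p)$, matching orientations and gluing a meridian to $\bd D$. The union of a neighborhood of $D$ with either $J$ or $Q(p)$ is a ball. Hence the new manifold can be identified with $T$ by a homeomorphism which is the identity outside a ball. This does not change the homotopy class of the arc.
\end{proof}

A \textbf{marking} assigns a prime $p(r,n)\equiv3\pmod4$ to each pair with $n\ge|r|$, subject to two conditions. For each $r$, every element of the set $\Pi(r)$ of values of $p(r,\cdot)$ is taken infinitely often. If $r$ and $r'$ are the two halves of an edge $j$, then $\Pi(r)\cap\Pi(r')=\emptyset$. We put $\Pi_j=\Pi(r)\cup\Pi(r')$.

Given a marking, apply Lemma \ref{pattern} in each $T_{r,n}$ with $p=p(r,n)$. The arcs fit together to form a \textbf{marked ray system}. It is end-proper homotopic to $\gamma$ because the $T_{r,n}$ form a locally finite family of compact sets. We take its halfspaces $H_r\subseteq\inte T_r$ to be thin, so that $\bd H_r\cap K_n$ is a disk for $n\ge|r|$ and is empty otherwise.

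Given also signs $\epsilon=(\epsilon_i)$, reverse the orientation of those $M_i$ with $\epsilon_i=-1$ and form the end sum along the marked rays. We call it a \textbf{marked end sum}. We choose the gluing maps to match the disks $\bd H_r\cap K_n$, and we let $C_n$ be the image of $K_n\cap V$. The compact sets $C_n$ exhaust the sum.

\section{Arcs and Loops at Infinity}

In this section $M$ is a marked end sum. We determine the arcs and loops which can be pushed out to an occupied end, and then classify the end loops of $M$.

Fix $m$ and an $m$-occupied end $e$. Let
\[
B=B_m(e)=N_m(e)-\bigcup_{|r|\le m}\inte H_r .
\]
Let $A$ be the union of the half-open annuli $A_r=B\cap\bd H_r$, $|r|\le m$. For $n\ge m$ let $F_n=B\cap\bd N_n(e)$ and $X_n=B\cap(Y_n(e)\cup Z_n(e))$. Note that the halfspaces with $|r|>m$ have not been removed from $B$. Since a halfspace deformation retracts to its boundary, $B$ deformation retracts to $B\cap V$.

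\begin{lemma}\label{chain}
\textup{(1)} $A$ is malnormal in $B$.

\textup{(2)} If $n>m$ and a simple closed curve in $F_n$ is homotopic in $B$ to an essential loop in $A_r$, then it is parallel in $F_n$ to $F_n\cap A_r$.

\textup{(3)} If $n>m$ and a proper arc in $F_n$ is homotopic in $B$ into $A$ rel endpoints, then it is $\bd$-parallel in $F_n$.

\textup{(4)} If a path in $B$ with endpoints in $A$ can be homotoped into every $N_n(e)$, keeping its endpoints in $A$, then it is homotopic into $A$ rel endpoints.

\textup{(5)} If a loop can be homotoped in $B$ into every $N_n(e)$, then it is homotopic into $A$.
\end{lemma}

\begin{proof}
By Lemma \ref{glue} the manifold $X_n^0=L_{m,n}(e)\cup\bigcup_{|r|\le m}R_{r,n}$ is excellent. One obtains $X_n$ from it by deleting the capping balls and attaching $Z_n(e)$ and the $Q_{r,n}$ along closed $\pi_1$-injective surfaces. Consider the tree of this splitting of $X_n$. A non-trivial element which preserves a lift of $\bd X_n$ fixes a vertex over $X^0_n$, and by Lemma \ref{mal}(1) it fixes no edge there. So it fixes no other vertex and preserves no other lift of $\bd X_n$. Thus $\bd X_n=F_n\cup F_{n+1}\cup(A\cap X_n)$ is malnormal in $X_n$, and Lemma \ref{mal}(2) applies to it. In particular the components of $A$ and of the $F_n$ are $\pi_1$-injective in $B$.

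Now consider the tree of the splitting of $B$ along the $F_n$, $n>m$. Say that a vertex over $X_n$ has level $n$. A lift $\tilde A$ of $A$ is divided into strips, one at each level, and so determines a ray $\ell(\tilde A)$ in the tree. We make three observations.

(i) \emph{The rays of distinct lifts share at most one edge.} Otherwise two different strips would join the same two lifts of $F_n\cup F_{n+1}$ in a lift of some $\bd X_n$. This is impossible because a line separates a plane.

(ii) \emph{If $g\ne1$ fixes two edges at a vertex, then both lie in $\ell(\tilde A)$ for some $g$-invariant $\tilde A$.} This is Lemma \ref{mal}(2).

(iii) \emph{If $g\ne1$ preserves $\tilde A$, then $\Fix(g)=\ell(\tilde A)$.} Otherwise $g$ fixes an edge which is not in the ray but is adjacent to an edge $\tilde F$ of the ray. By (ii) it preserves a second lift of $A$ meeting $\tilde F$. It then preserves two boundary lines of $\tilde F$, which covers a surface of negative Euler characteristic. This is impossible.

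Statement (1) follows from (i) and (iii). In (2) the curve is represented by an element which preserves a lift $\tilde F$ of $F_n$ and a lift $\tilde A$ of $A_r$. By (iii) these meet, so the curve is homotopic in $F_n$ into $F_n\cap A_r$, and hence is parallel to it. In (3) a lift of the arc has both endpoints in one $\tilde A$, and hence in one boundary line of a lift of $F_n$. So the arc is inessential in $F_n$.

For (4), suppose a lift of the path joins distinct lifts $\tilde A$ and $\tilde A'$. By (i) some vertex separates a tail of $\ell(\tilde A)$ from a tail of $\ell(\tilde A')$. But by hypothesis, for every $n$ these tails are joined by a path all of whose vertices have level at least $n$. This is a contradiction.

For (5), let $g\ne1$ represent the loop. For each $n$ it preserves a subtree with all levels at least $n$. If it had no fixed point, then its axis would lie in all these subtrees. So it has a fixed point in each of them. It therefore fixes two adjacent edges, and (ii) applies.
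\end{proof}

\begin{lemma}\label{strip}
Let $\Delta$ be a partial plane and $a$ a compact arc in $\bd\Delta$. Let $\varphi:\Delta\to V$ be an end-proper map with $\varphi(\bd\Delta-\inte a)\subseteq\bd V$. Then both endpoints of $\varphi|a$ lie in the same plane $\bd H_r$. If $m\ge|r|$ and $\varphi(\Delta)$ misses $K_m$, then $\varphi|a$ is homotopic in $V-K_m$ into $\bd H_r$ rel endpoints.
\end{lemma}

\begin{proof}
Let $\ell$ be a boundary line of $\Delta$ which does not contain $a$, and let $n$ be the greatest integer with $\varphi(\ell)\cap K_n=\emptyset$. The plane of $\bd V$ containing $\varphi(\ell)$ meets $K_n$ in a disk or not at all. By pushing radially outward we extend $\varphi|\ell$ to an end-proper map of a halfplane into $\bd V-K_n$. Attach such a halfplane along every $\ell$. The extended map is end-proper, because only finitely many $\varphi(\ell)$ meet a given $K_n$, and it misses every $K_m$ which $\varphi$ misses. Thus we may assume that $\Delta=[0,1]\times[0,\infty)$ and $a=[0,1]\times\{0\}$.

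Let the sides of this strip map to $\bd H_r$ and $\bd H_{r'}$, and let $\gamma_r$ determine $e$. If $m\ge|r|,|r'|$, then a tail of the strip maps into $B_m(e)$ and pushes a cross arc into every $N_n(e)$. Lemma \ref{chain}(4) shows that $r=r'$. Applied to the whole strip, it gives the second assertion.
\end{proof}

We next split $M-C_m$ along the following surfaces, called \textbf{walls}: all the $E_j-C_m$; the $\bd T_r-K_m$ and $\bd Q_{r,n}$ for $|r|\le m\le n$; and the components of $\bd Z_n(e)$ for $e$ $m$-occupied and $n\ge m$. The wall $E_j-C_m$ is an open annulus for $j\le m$ and a plane for $j>m$. There are four types of pieces:
\begin{itemize}
\item[(R)] the manifolds $\bigcup_{n\ge m}R_{r,n}$, for $|r|\le m$;
\item[(Q)] the knot spaces $Q_{r,n}$, for $|r|\le m\le n$;
\item[(L)] the manifolds $\bigcup_{n\ge m}L_{m,n}(e)$, for $e$ $m$-occupied;
\item[(Z)] the components of the above $Z_n(e)$, and the components of $U-K_m$ having no $m$-occupied end.
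\end{itemize}
More precisely, one must delete from these their intersections with $\bd K_m$, the interiors of the capping balls, and the interiors of the $H_r$ with $|r|>m$. Each such $H_r$ lies entirely inside one manifold of type L or Z, so these deletions do not affect fundamental groups.

\begin{lemma}\label{tree}
The walls are $\pi_1$-injective. Let $g\neq1$ belong to the fundamental group of a component of $M-C_m$, acting on the tree of this splitting.
\begin{enumerate}
\item A vertex of type R or L has commutative transitive stabilizer, and $g$ fixes at most one edge at such a vertex.
\item An edge fixed by $g$ has type RR, RQ, RL, or LZ. If $g$ fixes a vertex of type Q or Z, then $\Fix(g)$ lies in the star of that vertex. Otherwise $\Fix(g)$ lies in one edge.
\item If $g$ represents $(\mu_j^k)_{C_m}$, where $j\le m$ and $k\ne0$, then $\Fix(g)$ is a single edge over $E_j$. Consequently the end loops $\mu_j^k$, $k\ne0$, are non-trivial and pairwise inequivalent.
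\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{glue} the finite unions $R_{r,m}\cup\dots\cup R_{r,n}$ and $L_{m,m}(e)\cup\dots\cup L_{m,n}(e)$ are excellent. The boundary of such a union consists of parts of walls, none of them disks, and of surfaces of negative Euler characteristic in $\bd K_m\cup\bd K_{n+1}$. Apply Lemma \ref{mal} and let $n\to\infty$. The remaining walls of these pieces are planes and spheres. This proves (1) and the injectivity of the walls in pieces of types R and L. Injectivity in the other pieces holds by construction.

Walls which are not simply connected occur only between the types listed in (2), so (2) follows from (1). The same is true of the first assertion of (3). Hence an element which conjugates one such power to another stabilizes the edge, and the stabilizer is infinite cyclic. This gives the second assertion.
\end{proof}

\begin{proposition}\label{loops}
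Every non-trivial end loop $f$ in $M$ is equivalent either to some $\mu_j^k$ with $k\ne0$, or to an end loop in some $V_i$ which converges to a free end of $M_i$.
\end{proposition}

\begin{proof}
We first observe that the first alternative holds if $f_{C_m}$ is represented by a loop in $\EE-C_m$ for all large $m$. Indeed, if $f_{C_{m_0}}$ is non-trivial, then for $m\ge m_0$ such a loop must lie in some $E_j$ with $j\le m_0$. By Lemma \ref{tree}(3) neither $j$ nor the exponent depends on $m$.

Make $f$ transverse to $\EE$. The preimage of $\EE$ is a proper 1-manifold in $\Lambda=S^1\times[0,\infty)$. The disks bounded by its inessential circles lie in a locally finite family of maximal disks. For each maximal disk $D$ let $n$ be the greatest integer with $f(D)\cap C_n=\emptyset$. Since the components of $\EE-C_n$ are $\pi_1$-injective in $M-C_n$, we can redefine $f$ to map $D$ into $\EE-C_n$, and then push it off $\EE$. The new map is end-proper. It is equivalent to $f$, since there are core circles of $\Lambda$ arbitrarily far out which miss the disks. If infinitely many essential circles remain, then the observation applies. So, passing to a tail of $\Lambda$, assume that there are no circles.

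Suppose some $f^{-1}(E_j)$ has a non-compact component, and let $m\ge j$. Pass to a tail of $\Lambda$ whose image misses $C_m$ and whose boundary is transverse to $f^{-1}(\EE)$ and meets this component. Now $f^{-1}(\EE)$ consists of arcs, lines, and finitely many rays, at least one of which maps to $E_j$. The rays cut $\Lambda$ into sectors. Remove from each sector the maximal halfdisks and halfplanes cut off by the arcs and lines. What remains is a partial plane on which $f$ factors through $V$. Lemma \ref{strip} applies to it, with $a$ the boundary arc between the two rays. Proceeding around $\Lambda$ from the ray which maps to $E_j$, we find that every ray maps to $E_j$ and that every $f|a$ is homotopic in $M-C_m$ into $E_j$ rel endpoints. The arcs $a$ form a core circle of $\Lambda$, so the observation applies.

In the remaining case a tail of $\Lambda$ maps into one $V_i$ and converges to an end $e$ of $M_i$. If $e$ is occupied, then the observation applies by Lemma \ref{chain}(5).
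\end{proof}

\section{Proper Homotopy Types of End Sums}

In this section we distinguish marked end sums from one another. No condition is placed on the summands, on their ends, or on the distribution of the rays.

\begin{theorem}\label{main}
Let $\Gamma$ be a countable connected graph with at least one edge, let the $M_i$ be connected, oriented, open 3-manifolds, and let $\gamma$ be a ray system. There are marked ray systems $\gamma^s$, $s\in\R$, each end-proper homotopic to $\gamma$, with the following property. Let $M(s,\epsilon)$ be the end sum along $\gamma^s$ with signs $\epsilon$, and let $h:M(s,\epsilon)\to M(t,\delta)$ be a proper homotopy equivalence of degree $d=\pm1$. Then
\begin{itemize}
\item[(a)] $s=t$;
\item[(b)] $h\mu_j$ is equivalent to $\mu_j^{\pm1}$ for each $j$, so $h$ maps no summing plane into another;
\item[(c)] $\delta_i=d\epsilon_i$ for each $i$;
\item[(d)] $h$ does not map any summand $V_i$ into a different summand.
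\end{itemize}
\end{theorem}

By (c) these sums admit no orientation reversing proper homotopy equivalences, and their proper homotopy types change if some but not all of the summands are reversed. Since there are only $2^{\aleph_0}$ triangulated 3-manifolds, we also have the following.

\begin{corollary}\label{pairs}
Given any two connected, oriented, open 3-manifolds and an end-proper homotopy class of rays in each, the end sums along rays in these classes realize exactly $2^{\aleph_0}$ proper homotopy types. \qed
\end{corollary}

The theorem will be deduced from Proposition \ref{loops} by means of the following invariant. Let $O'\subseteq O$ be spaces, $\xi$ a free homotopy class of loops in $O'$, and $p$ an odd prime. A \textbf{$p$-witness} is a triple $x,y,b$ in the fundamental group of a component of $O'$ such that each of $x$ and $y$ represents $\xi$ or $\xi^{-1}$, and
\[
[b^p,xy]=1\ \text{ in }\pi_1O',\qquad b^p\ne1\ \text{ and }\ [b,xy]\ne1\ \text{ in }\pi_1O.
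\]
Let $\sigma(O,O',\xi)$ be the set of odd primes which have a witness. If $\phi:O_1'\to O_2'$ and $\psi:O_2\to O_1$ are maps such that $\psi\phi$ is homotopic to the inclusion $O_1'\to O_1$, then $\phi$ carries witnesses to witnesses, and so
\begin{equation}\label{mono}
\sigma(O_1,O_1',\xi)\subseteq\sigma(O_2,O_2',\phi\xi).
\end{equation}

For an end loop $f$ in $X$ and compact sets $K\subseteq K'$ write $\sigma_f(K,K')=\sigma(X-K,X-K',f_{K'})$. We say that $f$ \textbf{has spectrum} $\Pi$ if, for each sufficiently large $K$, one has $\sigma_f(K,K')=\Pi$ for all $K'$ which are sufficiently large in terms of $K$. An end loop need not have a spectrum. A trivial end loop has empty spectrum.

\begin{lemma}\label{invariant}
If $h:X\to X'$ is a proper homotopy equivalence and $f$ has spectrum $\Pi$, then so does $hf$.
\end{lemma}

\begin{proof}
Let $h'$ be an inverse of $h$, and let $K_0$ be sufficiently large for $f$. Let $J\supseteq(h')^{-1}(K_0)$ be compact. For any compact $J'\supseteq J$ and all large $K'$, \eqref{mono} with $\phi=h$ and $\psi=h'$ gives $\Pi=\sigma_f(K_0,K')\subseteq\sigma_{hf}(J,J')$. Now let $K=K_0\cup h^{-1}(J)$, and choose $K'$ with $\sigma_f(K,K')=\Pi$. For all large $J'$, \eqref{mono} with $\phi=h'$ and $\psi=h$ gives $\sigma_{hf}(J,J')\subseteq\sigma_{h'hf}(K,K')=\Pi$.
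\end{proof}

\begin{lemma}\label{witness}
In the setting of Lemma \ref{tree}, let $x$ and $y$ each have a fixed point, and let $g=xy$. Suppose $p$ is an odd prime, $b^p\ne1$, $[b^p,g]=1$, and $[b,g]\ne1$. Then $b$ and $g$ fix a vertex $v$ of type Q or Z, and $x$ and $y$ fix a vertex $w$ which either equals $v$ or is joined to $v$ by an edge fixed by $g$. If $v$ lies over $Q_{r,n}$, then $p=p(r,n)$.
\end{lemma}

\begin{proof}
The element $z=b^p$ is central in the non-abelian group $G=\langle b,g\rangle$. If $z$ had no fixed point, then $G$ would act by translations on its axis. This action would be faithful, since non-trivial elements have bounded fixed sets, and so $G$ would be abelian. Therefore $G$ preserves the non-empty bounded tree $\Fix(z)$, and so it fixes a vertex $v$. By commutative transitivity $v$ has type Q or Z.

Since $x$, $y$, and $xy$ all have fixed points, $x$ and $y$ have a common fixed vertex $w$ by Serre's lemma \cite[I.6.5]{S}. As $g\neq 1$ fixes both $v$ and $w$, Lemma \ref{tree}(2) gives their relative position. The last assertion follows from $(*)$.
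\end{proof}

\begin{proposition}\label{spectra}
In a marked end sum $M$ the following hold.
\begin{enumerate}
\item $\mu_j$ has spectrum $\Pi_j$. If $\mu_j^k$ has a spectrum, then it is contained in $\Pi_j$.
\item If an end loop in some $V_i$ converges to a free end of $M_i$ and has a spectrum in $M$, then this spectrum belongs to a countable family $\mathcal F$ which is independent of the marking and the signs.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $f=\mu_j^k$ with $k\ne0$, let $m\ge j$, and consider a $p$-witness for $\sigma_f(C_m,C_m)$. By Lemma \ref{tree}(3) the vertex $w$ of Lemma \ref{witness} has type R and belongs to a half-edge $r$ with $|r|=j$. It is not adjacent to a vertex of type Z. So $v$ lies over some $Q_{r,n}$, and $p=p(r,n)$. Thus $\sigma_f(C_m,C_m)\subseteq\Pi_j$.

Conversely let $|r|=j$ and $p\in\Pi(r)$. There are arbitrarily large $n$ with $p(r,n)=p$. The disk with two holes in Lemma \ref{pattern} expresses the meridian of $Q_{r,n}$ as a product $xy$, where $x$ and $y$ represent $(\mu_j^{\pm1})_{C_n}$. Let $b$ be the standard generator of $\pi_1Q_{r,n}$. Since this group injects into $\pi_1(M-C_j)$, the triple $x,y,b$ shows that $p\in\sigma_{\mu_j}(C_j,C_n)$.

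Now (1) follows, because for $C_j\subseteq K\subseteq C_m\subseteq K'\subseteq C_n$ we have from \eqref{mono} that
\[
\sigma_f(C_j,C_n)\subseteq\sigma_f(K,K')\subseteq\sigma_f(C_m,C_m).
\]

(2) Let $U_n=U-(K_n\cup\bigcup_{|r|\le n}T_r)$. Let $\mathcal F$ consist of all the sets $\sigma(U_m,U_n,\xi)$, where $m\le n$ and $\xi$ is a free homotopy class in $U_n$. This family is countable and involves neither the marking nor the signs.

Let $f$ be as in (2). Its spectrum is $\sigma_f(C_m,C_n)$ for some $m\le n$. We may assume $f_{C_n}$ is non-trivial, since $\emptyset\in\mathcal F$. The end of $f$ is not $n$-occupied, so by Lemma \ref{exhaust}(4) the class $f_{C_n}$ is represented by a loop $c$ in a piece of type Z of $M-C_n$.

The manifold $U_n$ deformation retracts to $U_n\cap V$. Apart from the surfaces $\bd T_r$, the latter is the union of the pieces of types L and Z along the walls in the $\bd Z_k(e)$. So its components inject on $\pi_1$ into $M-C_n$, and their lifts correspond to disjoint subtrees of the tree. The same holds with $m$ in place of $n$.

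Let $x,y,b$ be a witness for $\sigma_f(C_m,C_n)$. The element $x$ translates a lift of $c$, and so fixes the vertex of type Z which contains this lift. Let $\mathcal O$ be the subtree just described which contains that vertex. By Lemma \ref{tree}(2), $\Fix(x)\subseteq\mathcal O$. The same reasoning applies to $y$, and it gives the same subtree because $x$ and $y$ both fix the vertex $w$ of Lemma \ref{witness}. The vertex $v$ equals $w$ or is joined to it by an edge of type LZ with non-trivial stabilizer. So $v\in\mathcal O$, and $b$ preserves $\mathcal O$.

Thus $x,y,b$ lie in the fundamental group of a component of $U_n\cap V$, in which $x$ and $y$ represent $c^{\pm1}$. They form a witness for $\sigma(U_m,U_n,c)$. Conversely, by the injectivity at level $m$, every such witness is one for $\sigma_f(C_m,C_n)$. Hence $\sigma_f(C_m,C_n)=\sigma(U_m,U_n,c)\in\mathcal F$.
\end{proof}

To detect orientations we need to know that linking numbers near infinity are preserved.

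\begin{lemma}\label{link}
Let $h:M\to M'$ be a degree one proper homotopy equivalence of connected, oriented, open 3-manifolds, and let $C\subseteq M'$ be compact. There is a compact $C^+\supseteq C$ with the following property. Let $W'$ be a covering space of a component of $M'-C$, let $W$ be its pullback under $h$, and let $\tilde h:W\to W'$ be the induced map. If a torsion class $u\in H_1(W)$ is represented by a cycle lying over $h^{-1}(M'-C^+)$, then $\lambda(u,u)=\lambda(\tilde h_*u,\tilde h_*u)$.
\end{lemma}

\begin{proof}
The mapping cylinder of $h$ has an end-proper strong deformation retraction onto $M$. Choose $C^+$ so that during this deformation the part of the cylinder over $M'-C^+$ stays over $M'-C$. Let $W'_+$ be the part of $W'$ over $M'-C^+$, and let $W_+=\tilde h^{-1}(W'_+)$. Lifting the deformation extends the inclusion $W_+\to W$ over the mapping cylinder of $W_+\to W'_+$. Hence the kernel of $H_1(W_+)\to H_1(W'_+)$ maps to zero in $H_1(W)$.

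The map $\tilde h$ is end-proper of degree one. Poincar\'e duality $H_1\cong H^2_c$ gives a transfer $h^!:H_1(W')\to H_1(W)$ such that $\tilde h_*h^!$ is the identity and $\lambda(h^!v,u)=\lambda(v,\tilde h_*u)$ for torsion classes. There is a compatible transfer for $W_+\to W'_+$. If $u$ comes from $u_+\in H_1(W_+)$, then $u_+-h^!\tilde h_*u_+$ lies in the kernel above. So $u=h^!\tilde h_*u$, and the formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Divide the primes congruent to $3$ modulo $4$ into pairs. Choosing one prime from each pair gives $2^{\aleph_0}$ infinite sets, none contained in another. Discard those which belong to $\mathcal F$, and index the rest as $\Pi_{s,j}$, where $s\in\R$ and $j$ is an edge. For each $s$ choose a marking with $\Pi_j=\Pi_{s,j}$ for all $j$, and let $\gamma^s$ be the resulting ray system.

Write $M=M(s,\epsilon)$ and $M'=M(t,\delta)$, with exhausting sets $C_n$ and $C_n'$. Let $h'$ be an inverse of $h$. By Proposition \ref{spectra}(1) and Lemma \ref{invariant}, $h\mu_j$ has spectrum $\Pi_{s,j}$, which is non-empty and is not in $\mathcal F$. By Propositions \ref{loops} and \ref{spectra}, $h\mu_j$ is equivalent to some $\mu_{j'}^k$, and $\Pi_{s,j}\subseteq\Pi_{t,j'}$. Therefore $s=t$ and $j=j'$. Similarly $h'\mu_j$ is equivalent to some $\mu_j^{k'}$, and $kk'=1$ by Lemma \ref{tree}(3). This proves (a) and (b).

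Replacing $\delta$ by $d\delta$, we may assume that $d=1$. Fix a vertex $i$, a half-edge $r$ at $i$, and $p\in\Pi(r)$. Let $j=|r|$, and choose $m\ge j$ with $h'(M'-C'_m)\subseteq M-C_j$. Let $C^+$ be given by Lemma \ref{link} for $C=C'_m$. Choose $n$ with $p(r,n)=p$ so large that $h(M-C_n)\subseteq M'-C^+$ and $h'h|(M-C_n)$ is homotopic in $M-C_j$ to the inclusion. Let $Q=Q_{r,n}\subseteq M$.

Then $h$ maps $\pi_1Q$ injectively into $\pi_1(M'-C'_m)$. By (b) it carries the witness $x,y,b$ constructed at $Q$ to a witness for $\sigma_{\mu_j}(C'_m,C'_m)$. The elements $b$ and $xy$ generate $\pi_1Q$. So the proof of Proposition \ref{spectra}(1) shows that $h_*\pi_1Q$ fixes a vertex over some $Q'=Q_{r',n'}\subseteq M'$ with $|r'|=j$ and $p(r',n')=p$. The two halves of an edge use disjoint sets of primes, so $r'=r$ and $Q'$ lies in the summand $V_i$.

If $h(Q)$ lay in a different summand, then $h_*\pi_1Q$ would preserve a subtree missing this vertex, and would therefore fix an edge at the vertex. But such an edge has abelian stabilizer. This proves (d).

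Now regard $h_*$ as a monomorphism $\pi_1Q\to\pi_1Q'$. By $(*)$ the image of the generator $a$ has order two in $\Z_2*\Z_p$, so it is not in the index two subgroup of $\pi_1Q'$. Hence the preimage of that subgroup is the index two subgroup of $\pi_1Q$. Let $W'$ be the covering space of a component of $M'-C'_m$ which corresponds to the index two subgroup of $\pi_1Q'$. It contains a copy of the double cover of $Q'$ which carries $H_1(W')$ isomorphically. So every torsion class in $H_1(W')$ has self-linking of the form $\delta_ik^2/p$.

The pullback $W$ contains a copy of the double cover of $Q$, and hence a torsion class $u$ with $\lambda(u,u)=\epsilon_i/p$ to which Lemma \ref{link} applies. Thus $\epsilon_i\equiv\delta_ik^2\pmod p$ for some $k$. Since $-1$ is not a square modulo $p$, we have $\epsilon_i=\delta_i$. This proves (c).
\end{proof}

\section{Strong End Sums}

We recall some definitions from \cite{M3}. The manifold $V_i$ is \textbf{strongly aplanar} if each of its proper planes is trivial or $\bd$-parallel, and each proper surface whose components are partial planes lies in a collar on $\bd V_i$. It is \textbf{anannular at infinity} if there are arbitrarily large compact sets $L$ such that all proper incompressible annuli in $V_i-L$ are $\bd$-parallel. An end sum is \textbf{strong} if no summing plane is trivial, no two are parallel, and every $V_i$ is irreducible, strongly aplanar, and anannular at infinity. In this section we determine which homotopy classes of ray systems contain one with a strong sum.

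\begin{theorem}\label{strong}
Let $\Gamma$, the $M_i$, and $\gamma$ be as in Theorem \ref{main}. The following are equivalent.
\begin{enumerate}
\item $\gamma$ is end-proper homotopic to a ray system whose end sum is strong.
\item Every $M_i$ is irreducible, and no non-trivial proper plane in an $M_i$ converges to a free end.
\item Every marked end sum, and in particular every $M(s,\epsilon)$, is strong.
\end{enumerate}
\end{theorem}

Under the hypotheses of Theorem 5.1 of \cite{M3} there are no free ends, so that result follows from Theorems \ref{main} and \ref{strong}. For an example with uncountably many free ends, take the complement of Antoine's necklace in $S^3$. It is irreducible and has an exhaustion with incompressible frontiers, so by Lemma \ref{trivial} all its proper planes are trivial. It therefore satisfies (2) for every choice of rays.

The proof requires three lemmas. In all of them the ray system is marked and $M_i$ is irreducible. A ball whose boundary misses a connected, closed, non-compact set must itself miss that set. It follows that $V_i$ is irreducible, as is the manifold $V_i^m$ obtained from $M_i$ by deleting only those $\inte H_r$ with $|r|\le m$. Using Lemma \ref{exhaust}(1) one sees in the same way that each $B_m(e)\subseteq M_i$ is irreducible.

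\begin{lemma}\label{annuli}
Every proper incompressible annulus $\Sigma$ in $B=B_m(e)$ with $\bd\Sigma\subseteq A$ is parallel to an annulus in $A$. The manifold $V_i$ is anannular at infinity.
\end{lemma}

\begin{proof}
By Lemma \ref{chain}(1), $\bd\Sigma$ lies in one $A_r$, where it bounds an annulus $\Sigma'$. Malnormality also implies that a generator $\mu$ of $\pi_1A_r$ generates its own centralizer in $\pi_1B$. So the torus $\Sigma\cup\Sigma'$, pushed into $\inte B$, is compressible. It does not lie in a ball, since $\mu\ne1$, and hence it bounds a solid torus. The core commutes with $\mu$ and so is a power of $\mu$. Thus $\mu$ is a longitude, and $\Sigma$ is parallel to $\Sigma'$.

A proper incompressible annulus in $V_i-K_m$ cannot meet a plane $\bd H_r$ with $|r|>m$. So it lies in some $B_m(e)$ with its boundary in $A$. The solid torus above is compact and its boundary misses the $H_r$ with $|r|>m$, so it lies in $V_i-K_m$.
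\end{proof}

\begin{lemma}\label{planes}
A non-trivial proper plane $P$ in $V_i$ which converges to an occupied end $e$ of $M_i$ is $\bd$-parallel.
\end{lemma}

\begin{proof}
By Lemma \ref{trivial} the end loop of $P$ is essential in $B=B_m(e)$ for all large $m$. Fix such an $m$. We first show that $P$ is $\bd$-parallel in $V_i^m$.

Let $D\subseteq P$ be a disk with $P\cap K_m$ in its interior, and let $P'=P-\inte D\subseteq B$. By Lemma \ref{chain}(5) the core of $P'$ is homotopic in $B$ to an essential loop in some $A_r$. Assume $P$ is transverse to the $F_n$, and consider those $n$ for which $D\subseteq\inte K_n$. Since $F_n$ separates $D$ from $e$, some circle of $P\cap F_n$ is essential in $P'$. By Lemma \ref{chain}(2) every such circle is parallel in $F_n$ to $F_n\cap A_r$. Let $\Sigma_n\subseteq F_n$ be the annulus between $A_r$ and the nearest one.

The circles of $P\cap\inte\Sigma_n$ are inessential in $P'$, and hence in $\Sigma_n$. Remove them by repeatedly replacing a disk in $\Sigma_n$ by a parallel copy of an innermost disk in $P'$. These disks in $P'$ tend to infinity with $n$, and therefore so do the new annuli. Pass to a subsequence, renamed $\Sigma_0,\Sigma_1,\dots$, whose members are disjoint and have boundaries nested in this order in both $P$ and $\bd H_r$.

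The sphere formed by $\Sigma_0$ and disks in $P$ and $\bd H_r$ bounds a ball $W_0$ in $V_i^m$. For $k\ge1$ the union of $\Sigma_{k-1}$, $\Sigma_k$, and the annulus between them in $P$ is parallel into $A_r$ across a solid torus $W_k$, by Lemma \ref{annuli}. Each component of $(P\cup\bd H_r\cup\bigcup\Sigma_l)-\bd W_k$ contains a point of $\bd H_r-W_k$, and so misses $W_k$. Hence the $W_k$ have disjoint interiors. They form a locally finite family because their boundaries do. Their product structures fit together to give a parallelism $\Omega_m$ between $P$ and $\bd H_r$.

Thus for each large $m$ the set $\Omega_m\cup H_r$ is the closure of one of the two components of $M_i-P$, and contains exactly one halfspace $H_{r'}$ with $|r'|\le m$. One of the components occurs for arbitrarily large $m$, and so contains only one halfspace altogether. The corresponding $\Omega_m$ lies in $V_i$.
\end{proof}

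\begin{lemma}\label{partial}
Every proper surface $\PP$ in $V_i$ whose components are partial planes lies in a collar on $\bd V_i$.
\end{lemma}

\begin{proof}
Assume $\PP$ is transverse to the $\bd K_n$. For each $m$ choose a compact set $D_m\subseteq\PP$ which contains $\PP\cap K_m$ and meets each component $P$ of $\PP$ either not at all or in a connected set meeting $\bd P$. Take $D_0=\emptyset$. Let $m(n)$ be the greatest $m<n$ with $D_m\subseteq\inte K_n$. Then $m(n)\to\infty$.

Suppose $|r|\le m=m(n)$, and let $a$ be an arc of $\PP\cap\bd K_n$ with an endpoint on $\bd H_r$. It separates its component of $\PP$, and one of the two sides misses $D_m$ and hence $K_m$. That side is a disk or a partial plane. In either case, using Lemma \ref{strip} in the second, $a$ is homotopic in $V_i-K_m$ into $\bd H_r$ rel endpoints. By Lemma \ref{chain}(3) it cuts off a halfdisk from the surface $F_n\subseteq B_m(e)$, where $e$ is the end of $\gamma_r$.

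A thin regular neighborhood in $F_n$ of the union of $F_n\cap\bd H_r$ with all these halfdisks is an annulus. Its other boundary circle $c_{r,n}$ misses $\PP$ and all the halfspaces. For different $r$ with $|r|\le m(n)$ these annuli are disjoint. They may, however, meet halfspaces $H_{r'}$ with $|r'|>m(n)$.

We now construct a collar whose frontier contains the circles $c_{r,n}$. Enlarge the $H_r$ slightly to disjoint halfspaces $H_r^+$ with end-proper union. By uniqueness of collars in $F_n$ there is an isotopy of $\bd K_n\cap M_i$ which, for all $r$ with $|r|\le m(n)$, fixes $H_r\cap\bd K_n$ and carries $\bd H_r^+\cap\bd K_n$ to $c_{r,n}$. Spread these isotopies over thin disjoint bicollars of the $\bd K_n$ to obtain a homeomorphism $\phi$ of $M_i$. Since $m(n)\to\infty$, it is the identity on each $H_r$ outside a compact set.

Lemma \ref{shrink} provides halfspaces $H_r^-\subseteq H_r$ on which $\phi$ is the identity, and a homeomorphism $\alpha$ which takes each $H_r^-$ onto $H_r$ and fixes all the $c_{r,n}$. The sets $\alpha\phi(H_r^+-\inte H_r^-)$ form an end-proper collar on $\bd V_i$. Its frontier consists of the planes $E_r'=\alpha\phi(\bd H_r^+)$, and the circles $c_{r,n}$ bound disks which exhaust $E'_r$. So after general position every component of $\PP\cap E'_r$ is a circle.

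There is no infinite increasing sequence of disks in $\PP$ bounded by such circles, since an arc from the smallest disk to $\bd\PP$ would cross all the circles. Suppose there were such a sequence in some $E'_r$. A circle in $\PP-D_m$ bounds a disk in $\PP-D_m$, so the end loop of $E'_r$ would be trivial. Since $E'_r$ is parallel to $\bd H_r$, this contradicts Lemma \ref{chain}(1).

By Proposition \ref{remove} an isotopy fixed on $\bd V_i$ moves $\PP$ off the $E'_r$. Every component of $\PP$ meets $\bd V_i$, so $\PP$ then lies in the collar. Reversing the isotopy gives the required collar.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
Clearly (3) implies (1). Assume (2), and consider a marked end sum. By Lemma \ref{tree}(3) no summing plane is trivial and no two are parallel. In view of the three preceding lemmas it remains to consider a proper plane $P$ in $V_i$ which converges to a free end of $M_i$. By (2) it bounds a halfspace in $M_i$. This halfspace converges to the same free end, so it contains no $H_r$. Hence it lies in $V_i$, and $P$ is trivial in $V_i$. This proves (3).

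Assume (1), and let $H_r$ and $V_i$ now refer to the strong sum. Its rays determine the same ends as those of $\gamma$. By Lemma \ref{shrink} any sphere in $M_i$ is carried into $\inte V_i$ by a homeomorphism of $M_i$, so $M_i$ is irreducible. A proper plane which converges to a free end meets each $H_r$ in a compact set, so it too is carried into $\inte V_i$ by a homeomorphism. Its image is trivial or $\bd$-parallel in $V_i$, and in either case bounds a halfspace in $M_i$. This proves (2).
\end{proof}

Finally we show that even for an irreducible summand it may be impossible to satisfy (2) by adding more rays.

\begin{theorem}\label{example}
There is a connected, irreducible open subset of $S^3$ which is not a summand of any strong end sum.
\end{theorem}

\begin{proof}
Let $D^2\times S^1$ be a standard solid torus in $S^3$, so that for $x\in\bd D^2$ the circle $\{x\}\times S^1$ bounds a disk in the complementary solid torus. Let $C\subseteq\inte D^2$ be a Cantor set, and write $D^2-C$ as a union of pairs of pants in the pattern of a binary tree. Each pair of pants contains two disjoint tripods, each meeting all three boundary circles. So $D^2-C$ contains disjoint end-proper trees $\Theta$ and $\Theta'$, each having a ray converging to every point of $C$. We arrange that $\Theta$ is rooted at a point $x\in\bd D^2$ and that $\Theta'$ misses $\bd D^2$.

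In a thin neighborhood of $\Theta'\times\{*\}$ place a locally finite family of small disjoint circles, one for each vertex of a fine subdivision of $\Theta'$, so that circles at adjacent vertices are linked. Let $X$ be the union of these circles and $C\times S^1$. It is compact, and its components are the small circles and the circles $\{c\}\times S^1$. Let $W=S^3-X$.

A sphere in $W$ has all the small circles on one side. That side also contains their limit set $C\times\{*\}$, and hence all of $X$. So $W$ is irreducible.

For $c\in C$ let $\ell_c$ be the ray in $\Theta$ from $x$ to $c$. The union of $\ell_c\times S^1$ and the disk bounded by $\{x\}\times S^1$ is a proper plane in $W$. It is non-trivial, since $\bd D^2\times\{*\}$ crosses it once. It converges to the end corresponding to $\{c\}\times S^1$. Thus non-trivial planes converge to uncountably many ends of $W$. Only countably many ends can be occupied, so condition (2) of Theorem \ref{strong} fails for every ray system.
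\end{proof}

\end{document}
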